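\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\form}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\law}{law}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

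\begin{document}

\title[Large time behavior of L\'evy processes without densities]{Large time behavior of L\'evy processes without densities: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwa\'snicki, Mariano, Panzo and Wang proved that the survival probability of an irreducible killed symmetric L\'evy process decays at the exponential rate given by the bottom of the spectrum, provided that the process has a square integrable density at large times. We determine how far this hypothesis can be removed. From almost every starting point, no hypothesis is needed. From every starting point, the result is false in general: a process can stay forever in an open set whose bottom of the spectrum is arbitrarily large. Our main theorem is a necessary and sufficient condition on the process for the spectral upper bound to hold at every point of every open set. The same condition characterizes $L^p$-independence of the growth bounds. For Borel potentials we find the exact worst-case rate, and hence the weakest possible replacement for the density hypothesis.
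\end{abstract}

\maketitle

\section{Introduction}

Let $X_t$ be a symmetric L\'evy process in $\R^d$ with Gaussian covariance matrix $a$ and L\'evy measure $\nu$. Its Dirichlet form is
\[
 \form(f)=\frac12\int_{\R^d}\nabla f\cdot a\nabla f\,dx+\frac12\int_{\R^d}\int_{\R^d\setminus\{0\}}(f(x+y)-f(x))^2\,\nu(dy)\,dx .
\]
Let $D\subseteq\R^d$ be a nonempty open set and $\tau_D=\inf\{t\ge0:X_t\notin D\}$. By a \emph{potential} we mean a nonnegative, locally bounded Borel function $V$ on $D$. The Feynman--Kac semigroup and the bottom of its spectrum are
\begin{gather*}
 P_t^{D,V}f(x)=\ex^x\Bigl[f(X_t)\exp\Bigl(-\int_0^tV(X_s)\,ds\Bigr)\ind_{\{\tau_D>t\}}\Bigr],\\
 \lambda_{D,V}=\inf\Bigl\{\form(f)+\int_Df^2V\,dx: f\in C_c^\infty(D),\ \|f\|_2=1\Bigr\}.
\end{gather*}
We write $u(t,x)=P_t^{D,V}\ind(x)$. When $V=0$ we drop $V$ from the notation, and then $u(t,x)=\pr^x(\tau_D>t)$ is the survival probability. This paper is about the formula
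\begin{equation}\label{eq:formula}
 \lim_{t\to\infty}\frac1t\log u(t,x)=-\lambda_{D,V}.
\end{equation}

For Brownian motion, \eqref{eq:formula} goes back to Simon \cite{Simon80,Simon81}; see \cite{Vogt} for quantitative bounds. For jump processes in unbounded sets, Mariano and Wang \cite{MW} and Chen and Yu \cite{CY} obtained upper bounds in which $\lambda_D$ is replaced by a fixed fraction of it. Related questions include the $L^p$-independence of non-local Feynman--Kac semigroups \cite{Chen} and the comparison of principal eigenvalues of integral operators \cite{BCV}.

The strongest result known to us is due to Kwa\'snicki, Mariano, Panzo and Wang. Call the killed process \emph{irreducible} if for each $x\in D$ and each nonempty open $A\subseteq D$ we have $\pr^x(X_t\in A,\,t<\tau_D)>0$ for some $t>0$. Theorem~1.1 of \cite{KMPW} assumes that $X_t$ has a square integrable density for large $t$. It asserts that for all $D$, $V$ and $x\in D$,
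\begin{equation}\label{eq:upper}
 \limsup_{t\to\infty}\frac1t\log u(t,x)\le-\lambda_{D,V},
\end{equation}
and that \eqref{eq:formula} holds in the irreducible case. The hypothesis excludes all compound Poisson processes, all processes with singular laws, and some processes that do have densities. Our first result removes it at the price of a null set.

\begin{theorem}\label{thm:ae}
Let $X_t$ be an arbitrary symmetric L\'evy process, $D$ a nonempty open set and $V$ a potential.
\begin{enumerate}
\item[(a)] The bound \eqref{eq:upper} holds for almost every $x\in D$.
\item[(b)] If $V$ is continuous and the killed process is irreducible, then $\liminf_{t\to\infty}\frac1t\log u(t,x)\ge-\lambda_{D,V}$ for every $x\in D$. Hence \eqref{eq:formula} holds for almost every $x\in D$.
\end{enumerate}
\end{theorem}

One would like to replace ``almost every'' by ``every''. This is impossible, even for $V=0$. Let $X_t$ be the pure jump process in $\R$ whose L\'evy measure has unit atoms at $\pm3^{-k}$, $k\ge1$. In Example~\ref{ex:triadic} we find open sets $D\ni0$, with irreducible killed process, such that $\pr^0(\tau_D=\infty)=1$ while $\lambda_D$ is as large as we please.

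We identify the obstruction exactly. Let $\mu$ be the resolvent measure,
\[
 \mu(A)=\int_0^\infty e^{-t}\,\pr^0(X_t\in A)\,dt .
\]

\begin{definition}
Let $\eta$ be a probability measure on $\R^d$, and let $S_n=Y_1+\dots+Y_n$ be the random walk with step law $\eta$. We say that $\eta$ has \emph{perfect memory} if, for every $n\ge1$, the law of $(Y_1,S_n)$ is singular with respect to the product of its marginals. The process $X_t$ is \emph{forgetful} if no probability measure $\eta\ll\mu$ has perfect memory.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
For a symmetric L\'evy process $X_t$ in $\R^d$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X_t$ is forgetful.
\item[(b)] For every open set $D$ and every $x\in D$,
\[
 \limsup_{t\to\infty}\frac1t\log\pr^x(\tau_D>t)\le-\lambda_D .
\]
\item[(c)] For every nonempty open set $D$ and every continuous potential $V$,
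\[
 \lim_{t\to\infty}\frac1t\log\sup_{x\in D}u(t,x)=-\lambda_{D,V}.
\]
\end{enumerate}
If these conditions hold, $V$ is continuous and the killed process is irreducible, then \eqref{eq:formula} holds for every $x\in D$.
\end{theorem}

Every process which has a density at some time is forgetful. So is every compound Poisson process whose L\'evy measure has no singular continuous part. Among compound Poisson processes with singular continuous jumps, both behaviors occur (Section~\ref{sec:examples}).

For Borel potentials the answer is different. Let $s_n$ be the mass of the part of $\mu^{*n}$ that is singular with respect to Lebesgue measure. Since $s_{n+k}\le s_ns_k$, we may define $\kappa\in[0,\infty]$ by
\[
 \frac1{1+\kappa}=\lim_{n\to\infty}s_n^{1/n}=\inf_{n\ge1}s_n^{1/n}.
\]

\begin{theorem}\label{thm:borel}
Let $X_t$ be an arbitrary symmetric L\'evy process.
\begin{enumerate}
\item[(a)] For every nonempty open set $D$ and every potential $V$,
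\[
 \limsup_{t\to\infty}\frac1t\log\sup_{x\in D}u(t,x)\le-\min\{\lambda_{D,V},\kappa\}.
\]
\item[(b)] For every $\lambda\ge0$ there is a bounded potential $V$ on $D=\R^d$ such that $\lambda_{D,V}=\lambda$ and $\limsup_{t\to\infty}\frac1t\log u(t,0)=-\min\{\lambda,\kappa\}$.
\item[(c)] If $\kappa=\infty$ and the killed process is irreducible, then \eqref{eq:formula} holds for every potential $V$ and every $x\in D$.
\end{enumerate}
In particular, the full conclusion of \cite[Theorem~1.1]{KMPW} holds if and only if $\kappa=\infty$.
\end{theorem}

If $X_{t_0}$ has a density for some $t_0$, square integrable or not, then $s_n\le t_0^n/n!$ by \eqref{eq:gamma} below, and so $\kappa=\infty$.

\begin{corollary}[$L^p$-independence]\label{cor:lp}
If $X_t$ is forgetful and $V$ is continuous, or if $\kappa=\infty$ and $V$ is any potential, then
\[
 \lim_{t\to\infty}\frac1t\log\|P_t^{D,V}\|_{p\to p}=-\lambda_{D,V},\qquad 1\le p\le\infty .
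\]
If $X_t$ is not forgetful, then this fails for $p=1$ and $p=\infty$, with $V=0$ and some open set $D$.
\end{corollary}

We are concerned only with exponential rates, and do not address the polynomial corrections studied in \cite{KMPW,Vogt}.

The upper bounds in Theorems~\ref{thm:ae} and~\ref{thm:borel} use the idea of \cite{KMPW} that large jumps can be frozen and treated as translations. Theorem~\ref{thm:main} requires a different method. For sufficiency, we transfer the $L^2$ bound from Lebesgue measure to the laws of random walks, which may be singular. This gives an inequality in the spirit of Avez's comparison of entropy and spectral radius \cite{Avez}. We then split the steps of the process conditioned to survive into interlaced blocks which are almost exchangeable, as in the subsequence principle \cite{Aldous}. Forgetfulness makes the cost of each block small. For necessity, we split the measure algebra into a subalgebra and an ideal, as is done with Raikov systems \cite{GM}. A minimax argument modeled on Rainwater's lemma \cite{Rainwater} then produces the open set.

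\subsection{Organization of the paper}
Section~\ref{sec:prelim} reduces the problem to discrete time. Theorems~\ref{thm:ae} and~\ref{thm:borel} are proved in Section~\ref{sec:general}. The two directions of Theorem~\ref{thm:main} occupy Sections~\ref{sec:forget} and~\ref{sec:memory}. Section~\ref{sec:examples} contains examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Measures are finite and nonnegative, $m|_A$ is the restriction of $m$ to $A$, and $\|\cdot\|$ is the total variation norm. Thus $m*\delta_y$ is the translate of $m$ by $y$. We write $H(\cdot\,|\,\cdot)$ for relative entropy, and use its chain rule, convexity and weak lower semicontinuity. We put $\log_-w=\max\{-\log w,0\}$. If $y=(y_1,\dots,y_n)$ and $I\subseteq\{1,\dots,n\}$, then $y_I$ is the subvector with indices in $I$, taken in increasing order.

\subsection{Killed processes and multiplicative functionals}
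Let $M_t=\exp(-\int_0^tV(X_s)\,ds)$ if $\inf_{s\le t}\dist(X_s,D^c)>0$, and $M_t=0$ otherwise. For every $x$, the condition on the distance is $\pr^x$-almost surely equivalent to $t<\tau_D$. Indeed, the times $\sigma_n=\inf\{t:\dist(X_t,D^c)\le1/n\}$ increase to some $\sigma\le\tau_D$. By quasi-left-continuity, $X_\sigma\notin D$ almost surely on $\{\sigma<\infty\}$, so $\sigma=\tau_D$.

Hence $P_t^{D,V}f(x)=\ex^x[f(X_t)M_t]$, which is zero for $x\notin D$, and $M_t>0$ almost surely on $\{t<\tau_D\}$. If $V$ is continuous, then for each fixed path $\omega$ the function $x\mapsto M_t(x+\omega)$ is lower semicontinuous. By Fatou's lemma, so is $u(t,\cdot)$.

\subsection{Dirichlet forms}
The operators $P_t^{D,V}$ form the self-adjoint semigroup on $L^2(D)$ associated with the closure of $\form(f)+\int f^2V\,dx$ from $C_c^\infty(D)$; see \cite[Sections~4.4 and~6.1]{FOT}. Hence $\|P_t^{D,V}\|_{2\to2}=e^{-\lambda_{D,V}t}$. By symmetry and interpolation,
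\begin{equation}\label{eq:interp}
 e^{-\lambda_{D,V}t}\le\|P_t^{D,V}\|_{p\to p}\le\|P_t^{D,V}\|_{1\to1}=\|P_t^{D,V}\|_{\infty\to\infty}\le\sup_xu(t,x).
\end{equation}
If $f\in C_c^\infty(D)$, $\|f\|_2=1$ and $K=\operatorname{supp}f$, then the spectral theorem and Jensen's inequality give
\begin{equation}\label{eq:jensen}
 \|f\|_\infty^2\int_Ku(t,y)\,dy\ge\langle f,P_t^{D,V}f\rangle\ge\exp\Bigl(-t\form(f)-t\int f^2V\,dx\Bigr).
\end{equation}

\subsection{Resolvents}
Let $T_1<T_2<\cdots$ be the arrival times of a rate one Poisson process independent of $X_t$. Put
\[
 G=\int_0^\infty e^{-t}P_t^{D,V}\,dt,\qquad r=\|G\|_{2\to2}=\frac1{1+\lambda_{D,V}}\in(0,1].
\]
Then $G^nf(x)=\ex^x[f(X_{T_n})M_{T_n}]$, and
\begin{equation}\label{eq:gamma}
 \mu^{*n}(A)=\int_0^\infty\frac{t^{n-1}e^{-t}}{(n-1)!}\,\pr^0(X_t\in A)\,dt,\qquad
 G^n\ind(x)=\int_0^\infty\frac{t^{n-1}e^{-t}}{(n-1)!}\,u(t,x)\,dt .
\end{equation}
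In particular $\mu^{*n}\ll\mu$. Integrating $M_{T_1}(x+X)$ against a regular conditional law of $(T_1,X)$ given $X_{T_1}=y$ under $\pr^0$, we obtain a Borel function $g$ such that
\begin{equation}\label{eq:g}
 Gf(x)=\int g(x,y)f(x+y)\,\mu(dy),\qquad 0\le g\le1 .
\end{equation}
If $V$ is continuous, then $g(\cdot,y)$ is lower semicontinuous for every $y$, again by Fatou's lemma.

\begin{lemma}\label{lem:transfer}
Let $K\subseteq\R^d$ and $0\le\gamma<\infty$. Then
\[
 \limsup_{t\to\infty}\frac1t\log\sup_{x\in K}u(t,x)\le-\gamma
 \quad\Longleftrightarrow\quad
 \limsup_{n\to\infty}\Bigl(\sup_{x\in K}G^n\ind(x)\Bigr)^{1/n}\le\frac1{1+\gamma}.
\]
\end{lemma}

\begin{proof}
Both statements are true for $\gamma=0$. For $\beta\ge0$, \eqref{eq:gamma} gives
\[
 \int_0^\infty e^{\beta t}u(t,x)\,dt=\sum_{n\ge1}(1+\beta)^{n-1}G^n\ind(x).
\]
Since $u$ is nonincreasing in $t$, this quantity is at least $e^{\beta(t-1)}u(t,x)$ for $t\ge1$. So each statement says that it is bounded on $K$ for every $\beta\in[0,\gamma)$.
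\end{proof}

\section{General L\'evy processes}\label{sec:general}

\subsection{Lower bound}
The lower bound uses only translation invariance and \eqref{eq:jensen}. We first note that for every $h>0$ there are $c,C>0$ such that
\begin{equation}\label{eq:smallball}
 \pr^0(\tau_{B(0,h)}>t)\ge ce^{-Ct},\qquad t\ge0 .
\end{equation}
Indeed, the left-hand side is at least $\pr^y(\tau_{B(0,h/2)}>t)$ for $|y|<h/2$, and we can apply \eqref{eq:jensen} in $B(0,h/2)$.

\begin{lemma}\label{lem:lower}
Suppose that the killed process is irreducible, and that $V$ is continuous or $\kappa=\infty$. Then $\liminf_{t\to\infty}\frac1t\log u(t,x)\ge-\lambda_{D,V}$ for every $x\in D$.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and $f\in C_c^\infty(D)$ with $\|f\|_2=1$. Let $K=\operatorname{supp}f$, let $K_\delta$ be its open $\delta$-neighborhood, and choose $h>0$ with $\overline{K_{3h}}\subset D$. We claim that there are $c>0$, $\delta\in(0,h]$, an open set $D'\supset K$ and a potential $V'\le V+\eps$ on $D'$ such that $u'(t,y)=P_t^{D',V'}\ind(y)$ satisfies
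\begin{equation}\label{eq:mean}
 u(t,z)\ge c\int_{B(z,\delta)}u'(t,y)\,dy,\qquad z\in K_\delta,\ t>0 .
\end{equation}

Suppose that $V$ is continuous. Take $D'=K_{2h}$ and $V'=V+\eps$. Choose $\delta$ so that $|V(y)-V(z)|\le\eps$ whenever $y,z\in K_{3h}$ and $|y-z|<\delta$. Translating the path shows that $u(t,z)\ge u'(t,y)$ when $|y-z|<\delta$. This gives \eqref{eq:mean}.

Suppose that $\kappa=\infty$. Take $(D',V')=(D,V)$, and put $b=\sup_{K_{3h}}V$ and
\[
 \sigma_n(A)=\ex^0\bigl[e^{-bT_n};\,X_{T_n}\in A,\ T_n<\tau_{B(0,h)}\bigr].
\]
This measure is symmetric, and $\sigma_n\le\mu^{*n}$. By \eqref{eq:smallball}, $\|\sigma_n\|\ge c(1+b+C)^{-n}$, which exceeds $s_n$ for large $n$. For such $n$, $\sigma_n$ dominates $p(y)\,dy$ for some bounded even $p\ge0$ with positive integral. The function $p*p$ is continuous and positive at $0$. For $z\in K_h$, monotonicity of $u$ in $t$ and the Markov property give
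\[
 u(t,z)\ge G^{2n}[u(t,\cdot)](z)\ge\int u(t,z+y)\,(\sigma_n*\sigma_n)(dy),
\]
and \eqref{eq:mean} follows.

Now cover $K$ by finitely many balls $B_i$ of radius $\delta/2$ centered in $K$. By irreducibility, $c_i=P_{t_i}^{D,V}\ind_{B_i}(x)>0$ for some $t_i$. By \eqref{eq:mean},
\[
 u(t,x)\ge u(t+t_i,x)\ge c_i\inf_{z\in B_i}u(t,z)\ge cc_i\int_{B_i}u'(t,y)\,dy .
\]
Summing over $i$ and applying \eqref{eq:jensen} to $u'$, we see that the lower limit is at least $-\form(f)-\int f^2V\,dx-\eps$. Since $f$ and $\eps$ are arbitrary, the lemma follows.
\end{proof}

\subsection{Upper bound on average}
The next lemma is a discrete time version of the argument in \cite[Section~3]{KMPW}.

\begin{lemma}\label{lem:average}
For every $\beta>r$ there is $C$ such that $\|G^n\ind\|_{L^2(B(x,1))}\le C\beta^n$ for all $x$ and $n$.
\end{lemma}

\begin{proof}
Choose $L$ so that $\eps=\mu(\{|y|>L\})<\beta-r$. Let $G_0$ be given by \eqref{eq:g} with the integral restricted to $|y|\le L$. Then $\|G_0\|_{2\to2}\le r$, and for $f\ge0$,
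\[
 Gf\le G_0f+\int_{|y|>L}f(\cdot+y)\,\mu(dy).
\]
Expanding the $n$th power bounds $G^n\ind$ by a superposition of functions $A_1\cdots A_n\ind$. Here $k$ of the operators $A_i$ are translations by vectors $y_1,\dots,y_k$, and the others equal $G_0$. The terms with a given $k$ have total weight $\binom nk\eps^k$. On $B(x,1)$, such a function is unchanged if $\ind$ is replaced by the indicator of $B(x+y_1+\dots+y_k,1+nL)$. Its norm in $L^2(B(x,1))$ is therefore at most $r^{n-k}|B(0,1+nL)|^{1/2}$. By Minkowski's inequality,
\[
 \|G^n\ind\|_{L^2(B(x,1))}\le(r+\eps)^n|B(0,1+nL)|^{1/2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ae}]
By Lemma~\ref{lem:average}, $\sum_n\beta^{-n}G^n\ind$ is locally square integrable for every $\beta>r$. Hence $\limsup_n(G^n\ind(x))^{1/n}\le r$ for almost every $x$, and (a) follows from Lemma~\ref{lem:transfer}. Part (b) follows from Lemma~\ref{lem:lower}.
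\end{proof}

\subsection{Borel potentials}

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
(a) Let $\beta>\max\{r,1/(1+\kappa)\}$, and choose $k$ with $s_k<\beta^k$. Write $\mu^{*k}=p(y)\,dy+\sigma$, where $p\ge0$ is bounded with compact support and $\|\sigma\|<\beta^k$. By \eqref{eq:g}, $G^{n+k}\ind(x)\le\int G^n\ind(x+y)\,\mu^{*k}(dy)$. So, by Lemma~\ref{lem:average}, the numbers $a_n=\sup_xG^n\ind(x)$ satisfy
\[
 a_{n+k}\le\|\sigma\|a_n+C\beta^n .
\]
Hence $a_n\beta^{-n}$ is bounded, and we apply Lemma~\ref{lem:transfer}.

(b) Let $N$ be a Borel set of Lebesgue measure zero which carries the singular part of $\mu$. Put $V=\lambda\ind_{N^c}$. Then $\lambda_{\R^d,V}=\lambda$ and $u(t,0)\ge e^{-\lambda t}$. Since $\mu|_{N^c}*\mu$ is absolutely continuous,
\[
 0=(\mu|_{N^c}*\mu)(N)=\int_0^\infty e^{-t}\,\ex^0\Bigl[\ind_N(X_t)\int_0^t\ind_{N^c}(X_s)\,ds\Bigr]dt .
\]
Thus $u(t,0)\ge\pr^0(X_t\in N)$ for almost every $t$. By \eqref{eq:gamma} and $\mu^{*n}\ll\mu$,
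\[
 G^n\ind(0)\ge\mu^{*n}(N)=s_n\ge(1+\kappa)^{-n}.
\]
By Lemma~\ref{lem:transfer}, $\limsup_{t\to\infty}\frac1t\log u(t,0)\ge-\kappa$. Together with (a), this proves (b).

Part (c) follows from (a) and Lemma~\ref{lem:lower}.
\end{proof}

\section{Forgetful L\'evy processes}\label{sec:forget}

In this section $V$ is continuous. Our goal is to show that, for forgetful processes, $\sup_xG^n\ind(x)\le r^ne^{o(n)}$. Section~\ref{sec:zerotwo} restates forgetfulness in terms of total variation. In Sections~\ref{sec:singular} and~\ref{sec:weights} we prove the desired bound with an extra factor, a weight, inside the expectation. In Sections~\ref{sec:blocks} and~\ref{sec:upper} we choose the weight so that it can be removed.

\subsection{A zero--two law}\label{sec:zerotwo}
By disintegration, $\eta$ has perfect memory if and only if
\begin{equation}\label{eq:pm}
 \eta^{*n}*\delta_y\perp\eta^{*(n+1)}\qquad\text{for all $n\ge0$ and $\eta$-almost all $y$.}
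\end{equation}
Part (b) below is the classical zero--two argument \cite{OS}; see \cite{Murphy} for its coupling version.

\begin{lemma}\label{lem:zerotwo}
Let $\eta$ be a probability measure on $\R^d$.
\begin{enumerate}
\item[(a)] If $\eta$ has perfect memory, then for every $n\ge0$ and every measure $m$ we have $\eta^{*n}*\delta_y\perp m$ for $\eta$-almost all $y$.
\item[(b)] If no probability measure $\eta'\ll\eta$ has perfect memory, then $\|\eta^{*n}*\delta_y-\eta^{*(n+1)}\|\to0$ for $\eta$-almost all $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $k(y,\cdot)$ be a jointly Borel density of the part of $\eta^{*n}*\delta_y$ that is absolutely continuous with respect to $m$. Put $\bar k=\int k(y,\cdot)\,\eta(dy)$. For $\eta$-almost all $y$ we have $k(y,\cdot)m\ll\bar km\le\eta^{*(n+1)}$. By \eqref{eq:pm}, $k(y,\cdot)m=0$ for $\eta$-almost all $y$.

(b) Let $B$ be the Borel set of those $y$ for which $\eta^{*n}*\delta_y\perp\eta^{*(n+1)}$ for all $n$. Then $\eta(B)=0$, since otherwise $\eta(\cdot\,|\,B)$ would satisfy \eqref{eq:pm}. For $y\notin B$ there are $N$ and a nonzero $\alpha\le\eta^{*N}$ with $\alpha*\delta_y\le\eta^{*(N+1)}$. Also $\alpha*\eta\le\eta^{*(N+1)}$, so $\eta^{*(N+1)}\ge\alpha*\zeta$, where $\zeta=\frac12(\delta_y+\eta)$. By the binomial formula,
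\[
 \|\eta^{*k(N+1)}*(\delta_y-\eta)\|\le\sum_{j=0}^k\binom kj\|\alpha\|^j(1-\|\alpha\|)^{k-j}\,\|\zeta^{*j}*(\delta_y-\eta)\| .
\]
Moreover, $\|\zeta^{*j}*(\delta_y-\eta)\|\le2^{-j}\sum_i\bigl|\binom ji-\binom j{i-1}\bigr|\to0$ as $j\to\infty$. So the left-hand side tends to zero as $k\to\infty$. Finally, $\|\eta^{*n}*(\delta_y-\eta)\|$ is nonincreasing in $n$.
\end{proof}

\subsection{An $L^2$ bound for singular measures}\label{sec:singular}
This is the only step of the section which uses the continuity of $V$.

\begin{lemma}\label{lem:singular}
Let $m,m'$ be measures and $h\ge0$ a Borel function with $h(\cdot,y)\,m\le m'*\delta_{-y}$ for every $y$. Then, for every $x\in\R^d$ and all Borel $\ph,\psi\ge0$,
\[
 \iint\ph(z)g(x+z,y)\sqrt{h(z,y)}\,\psi(z+y)\,m(dz)\,\mu(dy)\le r\|\ph\|_{L^2(m)}\|\psi\|_{L^2(m')}.
\]
\end{lemma}

\begin{proof}
We may assume that both norms are finite. Let $k_\delta$ be a bounded probability density supported in $B(0,\delta)$. Define $\Phi=(k_\delta*(\ph^2m))^{1/2}$ and $\Psi=(k_\delta*(\psi^2m'))^{1/2}$. Then $\|\Phi\|_2=\|\ph\|_{L^2(m)}$ and $\|\Psi\|_2=\|\psi\|_{L^2(m')}$. By the Cauchy--Schwarz inequality and the assumption on $h$,
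\[
 \int k_\delta(v-z)\ph(z)\sqrt{h(z,y)}\,\psi(z+y)\,m(dz)\le\Phi(v)\Psi(v+y).
\]
Multiply by $g(x+v,y)$ and integrate with respect to $dv\,\mu(dy)$. By \eqref{eq:g}, the right-hand side becomes at most $r\|\Phi\|_2\|\Psi\|_2$. On the left, lower semicontinuity gives
\[
 \liminf_{\delta\to0}\int k_\delta(v-z)g(x+v,y)\,dv\ge g(x+z,y),
\]
and we conclude by Fatou's lemma.
\end{proof}

\subsection{Weights}\label{sec:weights}
Let $\eta=f\mu$ be a probability measure and $\delta\in(0,1]$. For $j\ge1$, let $h_j(\cdot,y)$ be a jointly Borel density of the part of $\eta^{*j}*\delta_{-y}$ that is absolutely continuous with respect to $\eta^{*(j-1)}$. Put
\[
 w_j(z,y)=(1-\delta)\sqrt{h_j(z,y)}+\delta rf(y).
\]
For every $x$ and every Borel $\psi\ge0$,
\begin{equation}\label{eq:onestep}
 \Bigl\|\int g(x+\cdot,y)\,w_j(\cdot,y)\,\psi(\cdot+y)\,\mu(dy)\Bigr\|_{L^2(\eta^{*(j-1)})}\le r\|\psi\|_{L^2(\eta^{*j})}.
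\end{equation}
Indeed, the first term of $w_j$ is covered by Lemma~\ref{lem:singular}. For the second, we use $g\le1$ and Jensen's inequality, by which $\psi\mapsto\int\psi(\cdot+y)\,\eta(dy)$ is a contraction between these two spaces.

An \emph{elementary weight} of length $N$ is a function of the form
\[
 w(y_1,\dots,y_N)=\prod_{j=1}^Nw_j(y_1+\dots+y_{j-1},y_j),
\]
for some $\eta$ and $\delta$. Taking $\eta=\mu$ and $\delta=1$ shows that the constant $r^N$ is an elementary weight. A \emph{weight} of length $N$ is a finite convex combination of products $\prod_iw^i(y_{I_i})$, where the sets $I_i$ partition $\{1,\dots,N\}$ and the $w^i$ are elementary weights. The sets $I_i$ need not be intervals. Convex combinations of weights, and products of weights over a partition, are again weights.

For $y=(y_1,\dots,y_n)$ put
\[
 F_x(y)=\prod_{k=1}^ng(x+y_1+\dots+y_{k-1},y_k),\qquad\text{so that}\qquad G^n\ind(x)=\int F_x\,d\mu^{\otimes n}.
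\]

\begin{lemma}\label{lem:weights}
For every $x$ and every weight $w$ of length $n$, we have $\int F_x\,w\,d\mu^{\otimes n}\le r^n$.
\end{lemma}

\begin{proof}
By linearity, assume that $w=\prod_{i=1}^pw^i(y_{I_i})$, where $w^i$ is elementary and built from $\eta_i$. We lift the walk to $(\R^d)^p$, adding the steps with indices in $I_i$ to the $i$th coordinate. Put
\[
 m_k=\bigotimes_{i=1}^p\eta_i^{*|I_i\cap\{1,\dots,k\}|},\qquad 0\le k\le n .
\]
Set $\psi_n=1$. If $k$ is the $j$th element of $I_i$, set
\[
 \psi_{k-1}(z_1,\dots,z_p)=\int g(x+z_1+\dots+z_p,y)\,w^i_j(z_i,y)\,\psi_k(z_1,\dots,z_i+y,\dots,z_p)\,\mu(dy).
\]
Apply \eqref{eq:onestep} in the variable $z_i$, with the other variables absorbed into $x$, and then integrate over those variables. This gives $\|\psi_{k-1}\|_{L^2(m_{k-1})}\le r\|\psi_k\|_{L^2(m_k)}$. Since $m_0$ is the Dirac mass at the origin, $\int F_xw\,d\mu^{\otimes n}=\psi_0(0,\dots,0)\le r^n$.
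\end{proof}

\subsection{Decomposition into blocks}\label{sec:blocks}
From now until the end of the section, $X_t$ is forgetful. We write $\ell=\log(1/r)$.

\begin{lemma}\label{lem:mixture}
Let $\eta$ be a random probability measure with $\eta\ll\mu$ almost surely. Let $Y_1,Y_2,\dots$ be conditionally independent given $\eta$, each with law $\eta$. For every $\eps>0$ there are $N$ and a weight $w$ of length $N$, bounded away from zero, such that $\ex\log_-w(Y_1,\dots,Y_N)<\eps N$.
\end{lemma}

\begin{proof}
Suppose first that $\eta=f\mu$ is deterministic, and let $S_j=Y_1+\dots+Y_j$. By Lemma~\ref{lem:zerotwo}(b),
\[
 \ex|h_j(S_{j-1},Y_j)-1|\le\int\|\eta^{*j}-\eta^{*(j-1)}*\delta_y\|\,\eta(dy)\to0 .
\]
Moreover, $\log_-w_j(S_{j-1},Y_j)\le\log_-(\delta rf(Y_j))$. The right-hand side has a fixed law, which is integrable because $f\log_-f$ is bounded. Hence
\[
 \limsup_{j\to\infty}\ex\log_-w_j(S_{j-1},Y_j)\le-\log(1-\delta).
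\]
For small $\delta$ and large $N$, the elementary weight $w$ thus satisfies $\ex\log_-w<\eps N-\log2$. The weight $\frac12(w+r^N)$ has the required properties.

We turn to random $\eta$. For a weight $w$ that is bounded away from zero, the map $\eta\mapsto\int\log_-w\,d\eta^{\otimes N}$ is continuous in total variation. Since $L^1(\mu)$ is separable, there are countably many such weights $w^a$, of lengths $N_a$, such that each probability measure $\eta\ll\mu$ satisfies
\[
 \int\log_-w^a\,d\eta^{\otimes N_a}<\eps N_a
\]
for some $a$. Choose $A$ so that our random $\eta$ satisfies this for some $a\le A$ with probability at least $1-\eps$. Let $N$ be a multiple of $N_1\cdots N_A$, and let $\tilde w^a$ be the product of $N/N_a$ copies of $w^a$ over consecutive blocks. Then the weight $w=(r^N+\tilde w^1+\dots+\tilde w^A)/(A+1)$ satisfies
\[
 \ex\log_-w(Y_1,\dots,Y_N)\le\log(A+1)+\eps N+\eps\ell N .
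\]
Since $N$ can be taken large and $\eps$ is arbitrary, the lemma follows.
\end{proof}

We use Ryll-Nardzewski's theorem \cite[Theorem~1.1]{Kallenberg}: if all subsequences of an infinite sequence of random vectors have the same law, then the sequence is conditionally i.i.d.\ given the limit of its empirical measures.

\begin{lemma}\label{lem:ramsey}
For all $L,\eps>0$ there is $n_0$ with the following property. If $Y=(Y_1,\dots,Y_{n_0})$ is a random vector such that
\begin{equation}\label{eq:entropy}
 H\bigl(\law(Y_I)\,\big|\,\mu^{\otimes|I|}\bigr)\le L|I|\qquad\text{for all }I,
\end{equation}
then there are a nonempty set $I$ and a weight $w$ of length $|I|$ with $\ex\log_-w(Y_I)<\eps|I|$.
\end{lemma}

\begin{proof}
Otherwise there is a counterexample $Y^n$ of each length $n$. Note that subvectors of a counterexample are counterexamples.

Let $\mathcal K_N$ be the set of probability measures $Q$ with $H(Q\,|\,\mu^{\otimes N})\le LN$, equipped with convergence of integrals of bounded Borel functions. Their densities form a closed, convex, uniformly integrable subset of the separable space $L^1(\mu^{\otimes N})$. By the Dunford--Pettis theorem, $\mathcal K_N$ is compact and metrizable. Fix a metric on each $\mathcal K_N$.

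Partition $\mathcal K_N$ into finitely many sets of small diameter, and color each $N$-element set of indices by the set containing the law of the corresponding subvector. By Ramsey's theorem, we can replace $Y^n$ by a subvector of a longer counterexample, so that for each $N\le n$ the laws of all $N$-element subvectors of $Y^n$ are within $1/n$ of each other. Along a subsequence, the law of $(Y^n_1,\dots,Y^n_N)$ converges to some $Q_N\in\mathcal K_N$ for every $N$.

The measures $Q_N$ define an infinite sequence $Y^*$ all of whose $N$-element subvectors have law $Q_N$. By Ryll-Nardzewski's theorem, $Y^*$ is conditionally i.i.d.\ with some random law $\eta$. Let $\eta_j$ be the conditional law of $Y_j^*$ given $Y_1^*,\dots,Y_{j-1}^*$. By martingale convergence, $\eta_j\to\eta$ weakly almost surely. By the chain rule, $\sum_{j\le N}\ex H(\eta_j\,|\,\mu)\le LN$. Lower semicontinuity and Fatou's lemma give $\ex H(\eta\,|\,\mu)\le L$, so $\eta\ll\mu$ almost surely.

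Lemma~\ref{lem:mixture} now provides a weight $w$ with $\int\log_-w\,dQ_N<\eps N$. As $\log_-w$ is bounded, $\ex\log_-w(Y^n_1,\dots,Y^n_N)<\eps N$ for some $n$. This is a contradiction.
\end{proof}

\subsection{Upper bound}\label{sec:upper}

\begin{proposition}\label{prop:upper}
If $X_t$ is forgetful and $V$ is continuous, then
\[
 \limsup_{n\to\infty}\Bigl(\sup_xG^n\ind(x)\Bigr)^{1/n}\le r .
\]
\end{proposition}

\begin{proof}
Fix $L,\eps>0$, and let $n_0$ be given by Lemma~\ref{lem:ramsey}. Consider $x$ and $n$ with $G^n\ind(x)\ge r^n$; for the others there is nothing to prove. Let $Y=(Y_1,\dots,Y_n)$ have density $F_x/G^n\ind(x)$ with respect to $\mu^{\otimes n}$. This density is at most $r^{-n}$. By the chain rule, the numbers
\[
 e_k=\ex H\bigl(\law(Y_k\,|\,Y_1,\dots,Y_{k-1})\,\big|\,\mu\bigr)\ge0
\]
satisfy $\sum_ke_k\le n\ell$. By the chain rule and convexity, $H(\law(Y_I)\,|\,\mu^{\otimes|I|})\le\sum_{k\in I}e_k$ for every $I$.

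Discard the indices $k$ with $e_k>L$; there are at most $n\ell/L$ of them. Any $n_0$ of the remaining indices give a vector satisfying \eqref{eq:entropy}. Applying Lemma~\ref{lem:ramsey} repeatedly, we extract disjoint sets $I_1,I_2,\dots$ and weights $w^i$ with $\ex\log_-w^i(Y_{I_i})<\eps|I_i|$, until fewer than $n_0$ indices remain. To each discarded or remaining index we assign the constant weight $r$. The product $w$ of all these weights is a weight of length $n$, and
\[
 \ex\log_-w(Y)\le\eps n+(n\ell/L+n_0)\ell .
\]
By Lemma~\ref{lem:weights} and Jensen's inequality,
\[
 r^n\ge G^n\ind(x)\,\ex w(Y)\ge G^n\ind(x)\exp\bigl(-\eps n-n\ell^2/L-n_0\ell\bigr).
\]
The constant $n_0$ depends on neither $x$ nor $n$. Let $n\to\infty$, and then $\eps\to0$ and $L\to\infty$.
\end{proof}

\section{L\'evy processes which are not forgetful}\label{sec:memory}

In this section we fix a probability measure $\eta\ll\mu$ with perfect memory, and construct an open set in which Theorem~\ref{thm:main}(b) fails. Put
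\[
 B=\{d\eta/d\mu>0\},\qquad\theta=\sum_{n\ge0}2^{-n-1}\eta^{*n}.
\]
Then $\theta*\theta\ll\theta$. The idea is that steps from $B$ cost the process nothing, but contribute nothing to the $L^2$ norm.

\subsection{A decomposition of measures}
Let $\cI$ be the class of measures $m$ such that $m*\pi\perp\theta$ for every measure $\pi$. Let $\cA$ be the class of measures $m$ which have a \emph{witness}, that is, a measure $\pi$ such that $\sigma*\pi\not\perp\theta$ for every nonzero $\sigma\ll m$.

Both classes are closed under passing to absolutely continuous measures and under countable sums of finite total mass; for $\cA$, take a combination of the witnesses with positive coefficients. Members of $\cA$ are singular to members of $\cI$. The convolution of a member of $\cI$ with any measure is in $\cI$.

\begin{lemma}\label{lem:split}
\leavevmode
\begin{enumerate}
\item[(a)] For every measure $m$ there is a Borel set $E$ with $m|_E\in\cA$ and $m|_{E^c}\in\cI$.
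\item[(b)] $\cA$ contains $\eta$ and all Dirac masses, and is closed under convolution.
\item[(c)] If $m\in\cA$ and $m'$ is any measure, then $m*\delta_y\perp m'$ for $\eta$-almost all $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $m$ and $\pi$, choose a Borel set $C$ with $(m*\pi)|_C\ll\theta$ and $(m*\pi)|_{C^c}\perp\theta$. Put $E_\pi=\{x:\pi(C-x)>0\}$. For $\sigma\ll m$, we have $\sigma*\pi\not\perp\theta$ if and only if $\sigma(E_\pi)>0$. So $\pi$ is a witness for $m|_{E_\pi}$, and it is a witness for $m$ if and only if $E_\pi$ has full $m$-measure.

(a) Choose $E$ to maximize $m(E)$ subject to $m|_E\in\cA$. For every $\pi$, maximality gives $m(E_\pi\setminus E)=0$. Thus $m|_{E^c}*\pi\perp\theta$.

(b) The measures $\eta$ and $\delta_x$ have witnesses $\delta_0$ and $\delta_{-x}$. Let $m_1,m_2$ have witnesses $\pi_1,\pi_2$, with corresponding sets $C_1,C_2$. A nonzero $\sigma\ll m_1*m_2$ is equivalent to $(m_1*m_2)|_A$ for some $A$. The restriction of $m_1(dx_1)m_2(dx_2)\pi_1(dy_1)\pi_2(dy_2)$ to
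\[
 \{x_1+x_2\in A,\ x_1+y_1\in C_1,\ x_2+y_2\in C_2\}
\]
is nonzero. Its image under $x_1+x_2+y_1+y_2$ is absolutely continuous with respect to both $\sigma*\pi_1*\pi_2$ and $\theta*\theta\ll\theta$. Hence $\pi_1*\pi_2$ is a witness for $m_1*m_2$.

(c) Let $\pi$ be a witness for $m$. If $m*\delta_y\not\perp m'$, then $\sigma*\delta_y\le m'$ for some nonzero $\sigma\le m$. Since $\sigma*\pi\not\perp\theta$ and $\sigma*\pi*\delta_y\le m'*\pi$, we get $\theta*\delta_y\not\perp m'*\pi$. By Lemma~\ref{lem:zerotwo}(a), such $y$ form an $\eta$-null set.
\end{proof}

Choose $\Sigma$ with $\mu_0=\mu|_\Sigma\in\cA$ and $\mu|_{\Sigma^c}\in\cI$. For every $\sigma\ll\mu$, the part of $\sigma$ in $\cA$ is $\sigma|_\Sigma$. In particular, $B\subseteq\Sigma$ up to a $\mu$-null set. Put
\[
 q=\mu(\Sigma),\qquad q_0=q-\mu(B)<q .
\]
Since $\mu_0^{*n}\in\cA$ and $\mu_0^{*n}\le\mu^{*n}\ll\mu$, we have
\begin{equation}\label{eq:qn}
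 \mu^{*n}(\Sigma)\ge q^n .
\end{equation}

\subsection{A minimax argument}
We work on the one-point compactification $\Omega=\R^d\cup\{\infty\}$, where $\infty+y=\infty$. The Hellinger affinity of two measures on $\Omega$ is
\[
 \rho(m,m')=\int\sqrt{dm\,dm'}=\inf\Bigl\{\frac12\int\ph\,dm+\frac12\int\ph^{-1}\,dm':\ph\in C(\Omega),\ \ph>0\Bigr\}.
\]
Define
\[
 R(m)=\int\rho(m,m*\delta_y)\,\mu(dy).
\]
Then $R$ is concave, positively homogeneous, translation invariant and weakly upper semicontinuous, and $0\le R(m)\le\|m\|$.

Write $m=m_1+m_2$, where $m_1\in\cA$, and $m_2$ is the sum of a member of $\cI$ and a mass at $\infty$. Every translate of $m_1$ is singular to every translate of $m_2$, so $R(m)=R(m_1)+R(m_2)$.

By Lemma~\ref{lem:split}(c), $m_1*\delta_y\perp m_1$ for $\mu$-almost all $y\in B$. The same holds for $\mu$-almost all $y\notin\Sigma$, because $m_1*\mu|_{\Sigma^c}$ belongs to $\cI$ and is therefore singular to $m_1$. Consequently,
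\begin{equation}\label{eq:R}
 R(m)\le q_0\|m_1\|+R(m_2),\qquad m_2\perp\mu_0 .
\end{equation}

\begin{lemma}\label{lem:minimax}
For every $\eps>0$ there is an upper semicontinuous function $W:\Omega\to[0,1]$ such that $\int W\,d\mu_0=0$ and, for every measure $m$,
\begin{equation}\label{eq:W}
 R(m)\le(q_0+\eps)\|m\|+\int W\,dm .
\end{equation}
\end{lemma}

\begin{proof}
Call a pair $(b,U)$ \emph{good} if $b\ge q_0$, $U:\Omega\to[0,1]$ is continuous, and $R(m)\le b\|m\|+\int U\,dm$ for all $m$. The pair $(q_0,1)$ is good. We claim that if $(b,U)$ is good and $\delta>0$, then there is a good pair $(b+\delta,U')$ with $U'\le U$ and $\int U'\,d\mu_0\le\delta$.

Let $L=(b+\delta+1)/\delta$. For probability measures $m$ on $\Omega$ and continuous $\ph:\Omega\to[0,1]$, consider
\[
 \Psi(m,\ph)=R(m)-\int\ph U\,dm+L\int\ph U\,d\mu_0 .
\]
For fixed $m$, let $\ph$ approximate in $L^1(m+\mu_0)$ the indicator of a $\mu_0$-null set carrying $m_2$. By \eqref{eq:R} and the goodness of $(b,U)$,
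\[
 \inf_\ph\Psi(m,\ph)\le q_0\|m_1\|+R(m_2)-\int U\,dm_2\le b .
\]
The function $\Psi$ is concave and upper semicontinuous in $m$, which ranges over a compact convex set. It is affine and continuous in $\ph$, which ranges over a convex set. Sion's minimax theorem \cite{Sion} therefore gives $\inf_\ph\sup_m\Psi=\sup_m\inf_\ph\Psi\le b$. Choose $\ph$ with $\Psi(m,\ph)\le b+\delta$ for all $m$, and put $U'=\ph U$. Then $(b+\delta,U')$ is good. Since $R\ge0$ and $U'\le1$, we also have $L\int U'\,d\mu_0\le b+\delta+1$. This proves the claim.

Starting from $(q_0,1)$, apply the claim with $\delta=\eps2^{-n}$, $n=1,2,\dots$ We obtain a decreasing sequence of continuous functions, and its limit $W$ has the required properties.
\end{proof}

\subsection{Construction of the open set}

\begin{proposition}\label{prop:counter}
For every $\eps>0$ there is an open set $D\ni0$ such that
\[
 \frac1{1+\lambda_D}\le q-\mu(B)+2\eps\qquad\text{and}\qquad\pr^0(\tau_D>T_n)\ge q^n\quad\text{for all }n\ge1 .
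\]
If $\mu\ll\theta$, then $q=1$ and $\pr^0(\tau_D=\infty)=1$.
\end{proposition}

\begin{proof}
Take $W$ from Lemma~\ref{lem:minimax}, and put
\[
 \bar W(x)=\frac1q\int W(x+y)\,\mu_0(dy),\qquad D=\{x\in\R^d:\bar W(x)<\eps\}.
\]
The function $\bar W$ is upper semicontinuous and $\bar W(0)=0$. So $D$ is open and contains $0$.

\textbf{Step 1:} The bottom of the spectrum.
Applying \eqref{eq:W} to $m*\delta_y$ and averaging over $y$, we see that \eqref{eq:W} also holds with $\bar W$ in place of $W$. Let $f\in L^2(D)$, extended by zero, and let $m=|f|^2dx$. By \eqref{eq:g} with $V=0$,
\[
 |\langle f,Gf\rangle|\le\iint|f(x)||f(x+y)|\,dx\,\mu(dy)=R(m)\le(q_0+2\eps)\|f\|_2^2 .
\]
This proves the first inequality.

\textbf{Step 2:} The survival probability.
Let $\sigma(A)=\ex^0[e^{-\tau_D};\,\tau_D<\infty,\ X_{\tau_D}\in A]$. This measure is carried by $D^c$. By the strong Markov property,
\[
 (\sigma*\mu)(A)=\pr^0(\tau_D\le T_1,\ X_{T_1}\in A)\le\mu(A).
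\]
Let $\sigma_1$ be the part of $\sigma$ in $\cA$. Then $\sigma_1*\mu_0$ belongs to $\cA$ and is dominated by $\mu$, so it is dominated by $\mu_0$. Hence
\[
 \eps q\|\sigma_1\|\le q\int\bar W\,d\sigma_1=\int W\,d(\sigma_1*\mu_0)=0 .
\]
Thus $\sigma\in\cI$. It follows that $\sigma*\mu\in\cI$, and so $(\sigma*\mu)(\Sigma)=0$. This means that $\pr^0(\tau_D\le t,\,X_t\in\Sigma)=0$ for almost every $t$. By \eqref{eq:gamma} and \eqref{eq:qn},
\[
 \pr^0(\tau_D>T_n)\ge\mu^{*n}(\Sigma)\ge q^n .
\]
Finally, if $\mu\ll\theta$, then $\mu\in\cA$. In this case $q=1$ and $\tau_D>T_n$ almost surely for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (a) implies (c) by Proposition~\ref{prop:upper}, Lemma~\ref{lem:transfer} and \eqref{eq:interp}. Clearly (c) implies (b). If (a) fails, apply Proposition~\ref{prop:counter} with $2\eps<\mu(B)$. Then $r<q$ while $G^n\ind(0)\ge q^n$, so (b) fails at $x=0$ by Lemma~\ref{lem:transfer}. The last assertion follows from (c) and Lemma~\ref{lem:lower}.
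\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lp}]
The first assertion follows from \eqref{eq:interp} and Theorems~\ref{thm:main} and~\ref{thm:borel}. For the second, recall that $u(t,\cdot)$ is lower semicontinuous when $V=0$. So the last inequality in \eqref{eq:interp} is an equality, and we use the failure of Theorem~\ref{thm:main}(b).
\end{proof}

\begin{remark}
Symmetry is not needed for the upper bounds. For an arbitrary L\'evy process, define $\lambda_{D,V}$ by letting $1/(1+\lambda_{D,V})$ be the spectral radius of $G$ on $L^2$. The operator $G^k$ has the form \eqref{eq:g} with $\mu^{*k}\ll\mu$ in place of $\mu$. The upper bounds of Sections~\ref{sec:general} and~\ref{sec:forget} use only this form and a bound on the $L^2$ norm, so they apply to $G^k$ with $k$ large. Step~1 above bounds the numerical radius of $G$, and hence its spectral radius. Therefore Theorem~\ref{thm:ae}(a), the equivalence of (a) and (b) in Theorem~\ref{thm:main}, and Theorem~\ref{thm:borel}(a),(b) hold for all L\'evy processes.
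\end{remark}

\section{Examples}\label{sec:examples}

None of the processes in Examples~\ref{ex:density} and~\ref{ex:cp}--\ref{ex:tower} satisfies the hypothesis of \cite[Theorem~1.1]{KMPW}.

\begin{example}[Densities which are never square integrable]\label{ex:density}
Let $X_t$ have characteristic exponent $\log(1+\log(1+|\xi|^2))$. It is a Brownian motion time-changed by a strictly increasing subordinator, so it has a density for every $t>0$, and $\kappa=\infty$. Its characteristic function $(1+\log(1+|\xi|^2))^{-t}$ is not in $L^2$ for any $t$.
\end{example}

\begin{example}[Densities on affine subspaces]\label{ex:flat}
Suppose that $\mu$ is a countable sum of measures, each having a density on some affine subspace; points are allowed. Then $X_t$ is forgetful. Indeed, any probability measure $\eta\ll\mu$ has a nonzero part $\eta'$ with a density on some affine subspace $z+E$. For $\eta'$-almost all $y$, the measure $\eta'*\delta_y$ has a density on the fixed subspace $2z+E$. By Lemma~\ref{lem:zerotwo}(a), $\eta$ does not have perfect memory.

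This covers degenerate Brownian motions, and compound Poisson processes whose L\'evy measure has no singular continuous part. The latter have $\kappa\le\nu(\R^d)<\infty$. So the class of processes in Theorem~\ref{thm:main} is strictly larger than the class with $\kappa=\infty$.
\end{example}

\begin{example}[Compound Poisson processes]\label{ex:cp}
A compound Poisson process is forgetful if and only if no probability measure $\eta\ll\nu$ has perfect memory.

Here $\mu=\sum_{k\ge0}c_k\nu^{*k}$ with $c_k>0$, so the condition is necessary. Conversely, assume it, and suppose that some $\eta\ll\mu$ has perfect memory. By \eqref{eq:pm}, $\eta$ has no atoms, so $\eta\not\perp\nu^{*k}$ for some $k\ge1$. Let $\zeta$ be the part of $\nu$ in the class $\cA$ of Section~\ref{sec:memory}. Since $\nu^{*k}-\zeta^{*k}\in\cI$, we have $\eta\not\perp\zeta^{*k}$. Normalize $\zeta$ to have mass one. Lemma~\ref{lem:zerotwo}(b), applied $k$ times, shows that $\|\zeta^{*n}*\delta_y-\zeta^{*(n+k)}\|\to0$ for $\zeta^{*k}$-almost all $y$. This contradicts Lemma~\ref{lem:split}(c), because $\zeta^{*n}\in\cA$.
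\end{example}

\begin{example}[A process which never exits]\label{ex:triadic}
Let $d=1$, $a=0$ and $\nu=\sum_{k\ge1}(\delta_{3^{-k}}+\delta_{-3^{-k}})$. Then $X_t=\sum_k3^{-k}N_k(t)$, where the $N_k$ are independent continuous time simple random walks. Modulo one, $3^jX_t$ equals $\sum_{k\ge1}3^{-k}N_{j+k}(t)$, which is stationary and ergodic in $j$. Hence, $\pr^0$-almost surely,
\begin{equation}\label{eq:clock}
 \frac1J\sum_{j<J}\cos(2\pi3^jX_t)\to e^{-ct},\qquad c=2\sum_{k\ge1}\bigl(1-\cos(2\pi3^{-k})\bigr)\in(0,\infty).
\end{equation}
So there is a Borel function $\chi$ such that $\chi(X_t)=t$ almost surely, for every $t\ge0$.

For the walk with step law $\mu$, we may take $(Y_1,S_n)=(X_{T_1},X_{T_n})$. Then $\chi(S_n-Y_1)<\chi(S_n)$ almost surely. If $Y'$ has law $\mu$ and is independent of $S_n$, then by symmetry $\chi(S_n-Y')>\chi(S_n)$ almost surely. Thus $\mu$ itself has perfect memory. Proposition~\ref{prop:counter} with $\eta=\mu$ shows that for every $\Lambda$ there is an open set $D\ni0$ with
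\[
 \lambda_D\ge\Lambda\qquad\text{and}\qquad\pr^0(\tau_D=\infty)=1 .
\]

The killed process is irreducible. First, from any point of an open interval, the process can be in any open subinterval at time $1$ without having left the interval. To see this, use jumps of a single small size $3^{-k}$, and apply \eqref{eq:smallball} to the rest of the process. In particular, $X_1$ has full support. Now let $x\in D$, let $J\subseteq D$ be an open interval containing $x$, and let $A\subseteq D$ be nonempty and open. Since $\pr^0(X_1\in J,\,X_2\in A,\,\tau_D=\infty)>0$, the lower semicontinuous function $z\mapsto\pr^z(X_1\in A,\,\tau_D>1)$ is positive on a subinterval of $J$. That subinterval can be reached from $x$ within $J$.
\end{example}

\begin{example}[Cantor jumps]\label{ex:cantor}
Let $X_t$ be the compound Poisson process whose L\'evy measure $\nu$ is the law of $\sum_{k\ge1}\pm3^{-k}$, with independent fair signs. By the ergodic theorem, the averages in \eqref{eq:clock} converge $\nu^{*n}$-almost everywhere to $b^n$, where $b=\prod_{k\ge1}\cos(2\pi3^{-k})$ and $0<|b|<1$. So the convolution powers of $\nu$ are mutually singular.

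The difference $S_n-Y_1$ has law $\nu^{*(n-1)}$ under the joint law of $(Y_1,S_n)$, and law $\nu^{*(n+1)}$ under the product of the marginals. Hence $\nu$ has perfect memory. Proposition~\ref{prop:counter} with $\eta=\nu$ gives an open set $D$ with $\lambda_D>0$ and $\pr^0(\tau_D=\infty)=1$.
\end{example}

\begin{example}[Singular continuous jumps which are forgetful]\label{ex:tower}
Let $a_k=4^{-k^2}$ and $n_k(s)=\lceil2^{ks}\rceil$ for $0<s<1$. Let $\nu_s$ be the law of $\sum_{k\ge1}a_kU_k$, where the $U_k$ are independent and uniform on the integers in $[-n_k(s),n_k(s)]$. Let $X_t$ be the compound Poisson process with L\'evy measure $\nu=\int_0^1\nu_s\,ds$.

The sum determines the digits $U_k$, so $\nu$ has no atoms. For every $K$, the measure $\nu^{*n}$ is carried by at most $(3n)^K2^{K(K+1)/2}$ intervals of length $n4^{-K^2}$. So all convolution powers of $\nu$ are singular, and $\kappa=0$, just as in Example~\ref{ex:cantor}. Nevertheless, $X_t$ is forgetful.

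Let $\Theta$ be a probability measure charging each point of the countable group generated by the $a_k$. Let $s>s_0$, and let $y=\sum a_kb_k$ with integers $|b_k|\le n_k(s_0)$. By the Borel--Cantelli lemma, almost surely $|U_k+b_k|\le n_k(s)$ for all large $k$. On the event that this holds for all $k>K$, the law of $(U_k+b_k)_{k>K}$ is dominated by the law of $(U_k)_{k>K}$. Hence $\nu_s*\delta_y\ll\nu_s*\Theta$.

Now let $\eta\ll\nu$ be a probability measure and $B=\{d\eta/d\nu>0\}$. Choose $s_0$ so that $\int_0^{s_0}\nu_s(B)\,ds$ and $\int_{s_0}^1\nu_s(B)\,ds$ are both positive. The points $y$ above then form a set of positive $\eta$-measure. For each of them, the nonzero measure $\eta'=\int_{s_0}^1\nu_s|_B\,ds\ll\eta$ satisfies $\eta'*\delta_y\ll\nu*\Theta$. By Lemma~\ref{lem:zerotwo}(a), $\eta$ does not have perfect memory, and Example~\ref{ex:cp} applies.

Examples~\ref{ex:cantor} and~\ref{ex:tower} show that the condition in Theorem~\ref{thm:main} cannot be read off from the masses of the atomic, singular continuous and absolutely continuous parts of $X_t$.
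\end{example}

\begin{thebibliography}{99}

\bibitem{Aldous} D.~J. Aldous, \emph{Limit theorems for subsequences of arbitrarily-dependent sequences of random variables}, Z. Wahrsch. Verw. Gebiete 40 (1977), 59--82.

\bibitem{Avez} A. Avez, \emph{Croissance des groupes de type fini et fonctions harmoniques}, in: Th\'eorie ergodique, Lecture Notes in Math. 532, Springer, 1976, 35--49.

\bibitem{BCV} H. Berestycki, J. Coville and H.-H. Vo, \emph{On the definition and the properties of the principal eigenvalue of some nonlocal operators}, arXiv:1512.06529.

\bibitem{CY} A. Chen and Z. Yu, \emph{Spectral bounds and heat kernel upper estimates for Dirichlet forms}, arXiv:2509.01115.

\bibitem{Chen} Z.-Q. Chen, \emph{$L^p$-independence of spectral bounds of generalized non-local Feynman--Kac semigroups}, arXiv:1105.3296.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

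\bibitem{GM} C.~C. Graham and O.~C. McGehee, \emph{Essays in Commutative Harmonic Analysis}, Springer, 1979.

\bibitem{Kallenberg} O. Kallenberg, \emph{Probabilistic Symmetries and Invariance Principles}, Springer, 2005.

\bibitem{KMPW} M. Kwa\'snicki, P. Mariano, H. Panzo and J. Wang, \emph{Large time behavior of L\'evy processes and their nonlocal Schr\"odinger semigroups}, arXiv:2610.05698.

\bibitem{MW} P. Mariano and J. Wang, \emph{Survival probability for jump processes in unbounded domains on metric measure spaces}, arXiv:2508.21158.

\bibitem{Murphy} J.~T. Murphy III, \emph{Exact coupling of random walks on Polish groups}, arXiv:1706.06968.

\bibitem{OS} D. Ornstein and L. Sucheston, \emph{An operator theorem on $L_1$ convergence to zero with applications to Markov kernels}, Ann. Math. Statist. 41 (1970), 1631--1639.

\bibitem{Rainwater} J. Rainwater, \emph{A note on the preceding paper}, Duke Math. J. 36 (1969), 799--800.

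\bibitem{Simon80} B. Simon, \emph{Brownian motion, $L^p$ properties of Schr\"odinger operators and the localization of binding}, J. Funct. Anal. 35 (1980), 215--229.

\bibitem{Simon81} B. Simon, \emph{Large time behavior of the $L^p$ norm of Schr\"odinger semigroups}, J. Funct. Anal. 40 (1981), 66--83.

\bibitem{Sion} M. Sion, \emph{On general minimax theorems}, Pacific J. Math. 8 (1958), 171--176.

\bibitem{Vogt} H. Vogt, \emph{$L_\infty$-estimates for the torsion function and $L_\infty$-growth of semigroups satisfying Gaussian bounds}, arXiv:1611.03676.

\end{thebibliography}

\end{document}
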